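\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\tilde f}
\newcommand{\et}{\tilde e}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ver}{Vert}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{On Lusztig moves and the inequalities of string cones in all finite types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.9\linewidth}
{\small \textsc{Abstract :}
Fix any reduced word for the longest element of the Weyl group of a simple Lie
algebra. In the corresponding Lusztig parametrization, a crystal operator acts by
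adding one of finitely many vectors, its moves. We prove that the moves define the
string cone of the Langlands dual algebra. This settles a conjecture of Zelikson,
and its extension by Genz, Koshevoy and Schumann. Every move comes from a trail of
Berenstein and Zelevinsky, and the facets of the cone are given by the moves which
can be made twice in succession. For words adapted to a quiver of any Dynkin type,
every trail gives a move. An example of type $E_6$ shows that this last property
fails for general words.}
\end{minipage}
\end{center}

\section*{1. Introduction}

Let $\g$ be a complex simple Lie algebra. The canonical basis of Lusztig and
Kashiwara is indexed by the crystal $B(\infty)$ of $\g$. A reduced word $\ii$ for
the longest element $w_0$ of the Weyl group, of length $N$, provides two systems of
coordinates on this crystal. Lusztig's parameters range over all of $\N^N$, but the
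crystal operators act on them by complicated piecewise linear maps. String
parameters come with simple crystal operators, but they range over the integer
points of a complicated polyhedral cone, the string cone.

Inequalities for the string cone were found by Littelmann \cite{Li} for special
words, by Gleizer and Postnikov \cite{GP} in type $A$, and by Berenstein and
Zelevinsky \cite{BZ} in general. The last system is indexed by trails in
fundamental representations. On the other side, Reineke \cite{Re} computed the
crystal operators on Lusztig's parameters for words adapted to quivers which
satisfy a homological condition $(L)$.

Zelikson \cite{Z} related the two problems. He called a move the difference between
a Lusztig parameter and its image under a crystal operator. For words adapted to a
quiver of type $A$, he proved that the moves are exactly the vectors of Gleizer and
Postnikov. He conjectured that the moves define the string cone for all $ADE$
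quivers satisfying $(L)$, and checked in a $D_4$ example that they coincide with the
trail vectors. Genz, Koshevoy and Schumann \cite{GKS} extended his theorem to all
words of type $A$. They conjectured that the moves define the string cone for every
type and every word (\cite{GKS}, Remark 4.5).

Our main result (Theorem 2.2) proves both conjectures. When $\g$ is not simply
laced, the cone in question has to be that of the Langlands dual algebra. We also
answer the finer question of whether moves and trail vectors form the same set. In
all cases a move is a trail vector, and a vertex of the polytope spanned by the
trail vectors is a move. The two sets are equal for all words adapted to quivers,
without condition $(L)$ and in every Dynkin type. They are not equal in general,
and the last section gives a counterexample.

The proof has three ingredients. Quiver Hecke algebras show that moves are trail
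vectors. The geometric lifting of \cite{BZ}, which also underlies geometric
crystals \cite{BeK}, exhibits a crystal operator as the time one map of a flow whose
velocities are vertices of the polytope. Preprojective algebras treat adapted
words.

Several earlier works are close to these ingredients. Kuniba, Okado and Yamada
\cite{KOY} express multiplication by a Chevalley generator in a PBW basis through a
quotient of two quantum minors, and Lemma 4.2 is a classical relative of their
formula. Schumann \cite{S} compares Reineke's description with the geometric
crystal operators on quiver varieties. Fei \cite{F} describes crystal operators on
skew-symmetric cluster algebras by generic ranks of morphisms. Redundancy among
string cone inequalities is studied in \cite{KoS}, and the correspondence between
facets and vertices of Newton polytopes appears in \cite{LS}. Saturation of Newton
polytopes of cluster variables, of which we meet a special case, is treated in
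\cite{LP}.

\section*{2. Moves, strings and trails}

Let $e_i,h_i,f_i$ $(i\in I)$ be Chevalley generators of $\g$, with simple roots
$\alpha_i$ and fundamental weights $\omega_i$. We write $V(\lambda)$ for the simple
module of highest weight $\lambda$, and view its crystal $B(\lambda)$ as a subset of
$B(\infty)$. The Langlands dual algebra is $\g^\vee$. Fix a reduced word
$\ii=(i_1,\dots,i_N)$ for $w_0$, and put
\[ w_{\le k}=s_{i_1}\cdots s_{i_k},\qquad w_{<k}=s_{i_1}\cdots s_{i_{k-1}},\qquad
\beta_k=w_{<k}\,\alpha_{i_k}. \]
Let $k^+$ be the first position after $k$ carrying the letter $i_k$, if there is
one. The word is \textbf{adapted} to an orientation $Q$ of the Dynkin graph if $i_1$
is a sink of $Q$, $i_2$ is a sink once the arrows at $i_1$ have been reversed, and
so on.

Lusztig's parametrization identifies $B(\infty)$ with $\N^N$. We use the conventions
of \cite{BZ}, section 3, so that $\ft_a$ adds $1$ to the first coordinate when
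$i_1=a$. This operator is written $\et_a$ in \cite{Z}. The set of \textbf{moves of
type} $a$ is
\[ L_a=\{\ft_a t-t \mid t\in\N^N\}. \]

The \textbf{string} of $b\in B(\infty)$ in direction $\ii$ is
$\str(b)=(x_1,\dots,x_N)$, where $x_1=\varepsilon_{i_1}(b)$,
$x_2=\varepsilon_{i_2}(\et_{i_1}^{x_1}b)$, and so on. As in \cite{Z}, the
\textbf{string cone} $\mathcal C_\ii(\g)$ is read backwards. Its integer points are
the $x$ such that $(x_N,\dots,x_1)$ is a string in direction $(i_N,\dots,i_1)$.
Kashiwara's involution converts this convention into that of \cite{GKS}.

Let $v^-$ be a lowest weight vector of $V(\omega_a)$. A \textbf{trail of type} $a$
is a vector $c\in\N^N$ such that $e_{i_1}^{c_1}\cdots e_{i_N}^{c_N}v^-$ is nonzero
and of weight $s_a\omega_a$. Let $T_a$ be the set of these trails. A trail passes
through the weights $\gamma_k=s_a\omega_a-\sum_{j\le k}c_j\alpha_{i_j}$, and its
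\textbf{vector} $\ell(c)$ has coordinates
\begin{equation}\label{ell}
\ell_k(c)=-\tfrac12\langle\gamma_{k-1}+\gamma_k,h_{i_k}\rangle
=c_k-\langle\gamma_{k-1},h_{i_k}\rangle=-c_k-\langle\gamma_k,h_{i_k}\rangle .
\end{equation}
The map $c\mapsto\ell(c)$ is affine and unitriangular. We put $K_a=\ell(T_a)$. We
denote by $P_a$ the convex hull of $K_a$, and by $\Ver(P_a)$ its set of vertices.
Summing the relations $w_{\le k}\gamma_k-w_{<k}\gamma_{k-1}=\ell_k(c)\beta_k$ gives
\begin{equation}\label{wt}
\textstyle\sum_k\ell_k\beta_k=\alpha_a\qquad\text{for all }\ell\in P_a .
\end{equation}

\head{Theorem 2.1} (\cite{BZ}, Theorem 3.10)
\emph{The cone $\mathcal C_\ii(\g^\vee)$ is defined by the inequalities
$\ell\cdot x\ge0$, for $a\in I$ and $\ell\in K_a$.}

\medskip
The trails used in \cite{BZ} are the sequences $(-\gamma_N,\dots,-\gamma_0)$. They
lie in the dual module and follow the reversed word.

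\head{Main Theorem 2.2}
\emph{Let $\g$ be any simple Lie algebra, $\ii$ any reduced word for $w_0$, and
$a\in I$.
\begin{itemize}
\item[a)] One has $\Ver(P_a)\subseteq L_a\subseteq K_a$. Consequently
\[ \mathcal C_\ii(\g^\vee)=\{x\in\R^N\mid \ell\cdot x\ge0
\text{ for every move }\ell\text{ of every type}\}. \]
\item[b)] A move $\ell\in L_a$ defines a facet of this cone if and only if it is a
vertex of $P_a$, and if and only if there is $t\in\N^N$ with $\ft_at=t+\ell$ and
$\ft_a^2t=t+2\ell$.
\item[c)] The rational points of $P_a$ are exactly the vectors $(\ft_a^nt-t)/n$,
with $n\ge1$ and $t\in\N^N$.
\item[d)] If $\omega_a$ is minuscule, then $L_a=K_a$. If $\ii$ is adapted to a
quiver, then $L_a=K_a=P_a\cap\Z^N$. In this case $\ft_at=t+\ell$ whenever
$\ell\in K_a$ and $t\in\N^N$ satisfy $t_{k^+}=t_k+\ell_k$ for all $k$ such that
$k^+$ exists.
\item[e)] In type $E_6$ there are $\ii$ and $a$ for which $L_a\ne K_a$.
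\end{itemize}}

In type $A$ all fundamental weights are minuscule, so d) covers all words. Part c)
shows that the failure in e) is only a matter of integrality.

\head{Example}
Take type $B_2$ with $\alpha_1$ short, and $\ii=(1,2,1,2)$. Then
\[ L_1=\{(1,0,0,0)\},\qquad
L_2=\{(-2,1,0,0),\ (-1,0,1,0),\ (0,-1,2,0),\ (0,0,0,1)\}. \]
The move $(-1,0,1,0)$ is not a vertex. The moves define the cone
$0\le2x_1\le x_2\le2x_3$, $0\le x_4$, whereas $\mathcal C_\ii(\g)$ is
$0\le x_1\le x_2\le x_3$, $0\le x_4$. So the passage to $\g^\vee$ is necessary.

\section*{3. Quiver Hecke algebras and moves}

In this section we prove that $L_a\subseteq K_a$. We first translate moves into
differences of strings. For a dominant weight $\lambda$, the Chevalley involution
induces a bijection $b\mapsto b^\dagger$ from $B(\lambda)$ to $B(-w_0\lambda)$ which
exchanges $\et_i$ and $\ft_i$. Define an invertible linear map $\Lambda$ by
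\[ \Lambda(x)_k=-x_k-\sum_{j>k}\langle\alpha_{i_j},h_{i_k}\rangle x_j . \]

\head{Theorem 3.1} (\cite{MG}, section 2)
\emph{The Lusztig parameter of $b^\dagger$ is the sum of $\Lambda(\str b)$ and a
vector depending only on $\lambda$ and $\ii$.}

\medskip
Any finite subset of $B(\infty)$ lies in $B(-w_0\lambda)$ for $\lambda$ large. Hence
each move of type $a$ has the form $\Lambda(\str b-\str\ft_ab)$ for some
$b\in B(\infty)$.

Consider finite dimensional graded modules over the quiver Hecke algebras of $\g$,
and disregard grading shifts. Such a module $M$ is a direct sum of spaces
$e(\nu)M$ indexed by words $\nu$ in $I$. We call $\nu$ a word of $M$ if
$e(\nu)M\neq0$. We write $\circ$ for convolution, $E_iM$ for the restriction of $M$
obtained by removing an initial letter $i$, and $S(i^n)$ for the simple module
with word $i^n$. Put $\ii^c=i_1^{c_1}\cdots i_N^{c_N}$. We shall use the following
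facts, of which the first four are in \cite{KL}, \cite{LV}.
\begin{itemize}
\item[(H1)] One has $M\circ M'=\bigoplus_w\sigma_w(M\boxtimes M')$, where $w$ runs
over shuffles and $\sigma_w$ is a corresponding product of crossings. There is an
exact sequence
\[ 0\to E_iM\circ M'\to E_i(M\circ M')\to M\circ E_iM'\to0 . \]
\item[(H2)] There are adjunctions
$\Hom(M\circ M',Z)=\Hom(M\boxtimes M',\Res Z)$ and
$\Hom(Z,M'\circ M)=\Hom(\Res Z,M\boxtimes M')$.
\item[(H3)] The simple modules form the crystal $B(\infty)$, with
$\varepsilon_i(M)=\max\{n\mid E_i^nM\ne0\}$. The module $\ft_i^nM$ is a quotient of
$S(i^n)\circ M$ and a submodule of $M\circ S(i^n)$. The string of a simple module
is the lexicographically largest $c$ such that $\ii^c$ is one of its words.
\item[(H4)] If $M\in B(\lambda)$ has a word $\nu$, then $f_{\nu_1}\cdots f_{\nu_m}$
does not kill the highest weight vector of $V(\lambda)$.
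\item[(H5)] (\cite{KKOP}, section 5) If $C$ is the lowest weight element of
$B(\omega_i)$, then $M\circ C$ is simple for every simple $M$.
\end{itemize}

\head{Lemma 3.2}
\emph{Let $X$ and $Z$ be simple, and suppose there is a nonzero morphism
$X\circ Y\to Z$. Then $c=\str Z-\str X$ lies in $\N^N$, and $\ii^c$ is a word of
$Y$.}

\head{Proof :}
Let $i\in I$, $m=\varepsilon_i(X)$, $n=\varepsilon_i(Z)$, $X_0=\et_i^mX$ and
$Z_0=\et_i^nZ$. We claim that $m\le n$ and that there is a nonzero morphism
$X_0\circ E_i^{n-m}Y\to Z_0$. Applying the claim successively to $i_1,\dots,i_N$
gives $E_{i_N}^{c_N}\cdots E_{i_1}^{c_1}Y\ne0$, which is the lemma.

By (H3) we have a nonzero composite
\[ S(i^m)\circ X_0\circ Y\twoheadrightarrow X\circ Y\twoheadrightarrow Z
\hookrightarrow Z_0\circ S(i^n). \]
The first adjunction yields a nonzero morphism
$X_0\circ Y\to E_i^m(Z_0\circ S(i^n))$. As $E_iZ_0=0$, the target is
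$Z_0\circ E_i^mS(i^n)$ by (H1). Hence $m\le n$, and the target is filtered by copies
of $Z_0\circ S(i^{n-m})$. There is thus a nonzero morphism from $X_0\circ Y$ to one
of these copies. The second adjunction turns it into a nonzero morphism
$E_i^{n-m}(X_0\circ Y)\to Z_0$. As $E_iX_0=0$, its source is
$X_0\circ E_i^{n-m}Y$. $\Box$

\head{Proposition 3.3} \emph{One has $L_a\subseteq K_a$.}

\head{Proof :}
Write a move as $\Lambda(\str M-\str Z)$, with $M$ simple and $Z=\ft_aM$. Let $C$ be
the lowest weight element of $B(-w_0\omega_a)$. It has weight $-\omega_a$, so
$D=\et_aC$ is an element of the same crystal, of weight $-s_a\omega_a$. By (H3) we
have an inclusion $Z\subseteq M\circ S(a)$ and a surjection
$\psi:S(a)\circ D\to C$. The composite
\[ Z\circ D\longrightarrow M\circ S(a)\circ D\longrightarrow M\circ C \]
is nonzero, by an argument of \cite{KKKO} which we recall. Take
$0\ne z=\sum_w\sigma_w(m_w\otimes1)$ in $Z$, and $d\in D$ with
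$\psi(1\otimes d)\ne0$. The image of $z\otimes d$ is
$\sum_w\sigma_w(m_w\otimes\psi(1\otimes d))$. The $w$ occurring here are distinct
shuffles for $M\circ C$, so this sum is nonzero by (H1).

The module $M\circ C$ is simple by (H5). By (H1) and (H3) its string is
$\str M+c^0$, where $c^0=\str C$. By Lemma 3.2, the vector
$c=\str M+c^0-\str Z$ is such that $\ii^c$ is a word of $D$. Applying (H4) and the
Chevalley involution, we get $c\in T_a$.

The string of $C$ passes through the extremal weights $-w_{\le k}^{-1}\omega_a$.
Thus
\[ w_{\le k}^{-1}\omega_a=w_0\omega_a+\sum_{j>k}c^0_j\alpha_{i_j},\qquad
c^0_k+\langle w_{\le k}^{-1}\omega_a,h_{i_k}\rangle=0 . \]
Since $\gamma_k=w_0\omega_a+\sum_{j>k}c_j\alpha_{i_j}$, the last expression in
(\ref{ell}) gives $\ell(c)=\Lambda(c-c^0)$. This is the given move. $\Box$

\section*{4. Crystal operators as flows}

Let $G$ be the simply connected group of $\g$, and put
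$g_\ii(u)=\exp(u_1e_{i_1})\cdots\exp(u_Ne_{i_N})$. Fix a reduced word $\jj$ for $w_0$
which starts with $a$. The tropicalization of a subtraction-free expression is
obtained by replacing $(+,\times,/)$ with $(\min,+,-)$.

\head{Theorem 4.1} (\cite{BZ}, Proposition 4.5, Theorems 5.2 and 5.8)
\emph{
\begin{itemize}
\item[i)] The map $g_\ii$ is an open embedding of $(\mathbb C^*)^N$ in the maximal
unipotent subgroup. The map $g_\ii^{-1}\circ g_\jj$ is subtraction-free. Its
tropicalization sends $\jj$-Lusztig parameters to $\ii$-Lusztig parameters, for the
algebra $\g^\vee$.
\item[ii)] For a suitable linear form $\chi$ on $V(\omega_a)$, supported on the
weight space of $s_a\omega_a$, one has $\chi(g_\ii(u)v^-)=\sum_{c\in T_a}n_cu^c$
with all $n_c>0$.
\end{itemize}}

Choose an invariant form on $\g$ with $(e_i,f_i)=1/d_i$, where
$d_i=(\alpha_i,\alpha_i)/2$. Let $\Theta$ be the diagonal matrix with entries
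$d_{i_k}/d_a$.

\head{Lemma 4.2}
\emph{Define $u\in\R_{>0}^N$ as a function of $p\in\R_{>0}^N$ by
$g_\ii(u)=g_\jj(p)$. Then}
\[ \frac{\partial\log u}{\partial\log p_1}
=\frac{\sum_{c\in T_a}n_cu^c\,\Theta\ell(c)}{\sum_{c\in T_a}n_cu^c}. \]

\head{Proof :}
Let $\Omega=\sum_{\alpha>0}f^\alpha\otimes e_\alpha$ be the canonical element of
$\mathfrak n^-\otimes\mathfrak n^+$, the nilpotent part of the standard classical
$r$-matrix. The tensor $\Omega-d_if_i\otimes e_i$ is the canonical element for the
nilradicals of two opposite minimal parabolic subalgebras. It is therefore fixed by
$y=\exp(se_i)$. Since $\Ad(y)f_i=f_i+sh_i-s^2e_i$ and $\Ad(y)h_i=h_i-2se_i$, we get
\[ \Ad(y)\Omega-\Omega=d_is\;\frac{h_i+\Ad(y)h_i}{2}\otimes e_i . \]
Let $g_k$ be the product of the first $k$ factors of $g=g_\ii(u)$. Telescoping
gives
\[ \Ad(g)\Omega-\Omega=\sum_kd_{i_k}u_k\,
\frac{\Ad(g_{k-1})h_{i_k}+\Ad(g_k)h_{i_k}}{2}\otimes\Ad(g_{k-1})e_{i_k}. \]

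Apply the linear form $X\mapsto\chi(Xgv^-)$ to the first tensor factor. The term
$\Ad(g)\Omega$ contributes zero, because $f^\alpha v^-=0$. In $\Omega$ only
$\alpha=\alpha_a$ contributes, because $s_a\omega_a+\alpha$ must be a weight. On
the right hand side, inserting $h\in\{h_i\}$ after the $k$-th factor of $g$
multiplies the monomial $n_cu^c$ by $\langle\gamma_k,h\rangle$. With
$\Delta=\chi(f_agv^-)$, formula (\ref{ell}) gives
\[ \Delta\,e_a=\sum_ku_k\Bigl(\sum_cn_cu^c\,(\Theta\ell(c))_k\Bigr)
\Ad(g_{k-1})e_{i_k}. \]

On the other hand
$e_a=(\partial g/\partial p_1)g^{-1}=\sum_k(\partial u_k/\partial p_1)\Ad(g_{k-1})e_{i_k}$,
and the vectors $\Ad(g_{k-1})e_{i_k}$ are independent by Theorem 4.1 i). Hence
\[ \Delta\,\frac{\partial\log u}{\partial p_1}=\sum_cn_cu^c\,\Theta\ell(c). \]
Apply this formula to the word $\jj$ itself. Its trails have $c_1=0$ and
$\ell_1(c)=1$, so the first coordinate reads $\Delta/p_1=\chi(gv^-)$. The lemma
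follows by division. $\Box$

\medskip
Now let $R:\R^N\to\R^N$ be the tropicalization of $g_\ii^{-1}\circ g_\jj$ for the
group of $\g^\vee$. It is a piecewise linear, positively homogeneous homeomorphism.
It preserves $\Z^N$ and extends the change of Lusztig parameters for $\g$. It
commutes with translation by $\mathbf 1=(1,\dots,1)$, since conjugation by a
suitable element of the torus multiplies all $u_k$ and $p_k$ by the same scalar.
Put
\[ \phi_s(t)=R\bigl(R^{-1}t+(s,0,\dots,0)\bigr). \]
For real $s$, $m$ and $n>0$ we have
\begin{equation}\label{flow}
\phi_1=\ft_a\text{ on }\N^N,\qquad\phi_{ns}(nt)=n\phi_s(t),\qquad
\phi_s(t+m\mathbf 1)=\phi_s(t)+m\mathbf 1 .
\end{equation}
In particular $L_a=\{\phi_1(t)-t\mid t\in\Z^N\}$.

\head{Proposition 4.3}
\emph{There is an affine bijection $\kappa$ of $\R^N$, inverse to $c\mapsto\ell(c)$
if $\g$ is simply laced, with the following properties.
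\begin{itemize}
\item[i)] Each trajectory $s\mapsto\phi_s(t)$ consists of finitely many affine
pieces. On each piece the velocity $v$ is a vertex of $P_a$, and
$\kappa(v)\cdot\phi_s(t)\le\kappa(v')\cdot\phi_s(t)$ for all $v'\in P_a$.
\item[ii)] For each vertex $v$ of $P_a$ there is $t\in\N^N$ with $\ft_at=t+v$ and
$\ft_a^2t=t+2v$.
\end{itemize}}

\head{Proof :}
Denote by primes the objects attached to $\g^\vee$. Let $\kappa$ be the inverse of
$c\mapsto\Theta'\ell'(c)$. We first prove i) and ii) with $P^*=\Theta'P'_a$ in place
of $P_a$. Note that $\kappa(P^*)$ is the convex hull of $T'_a$.

For a vertex $c$ of this hull, let $\mathcal N_c$ be the closed cone of those $t$
for which $c'\cdot t$, $c'\in T'_a$, is minimal at $c'=c$. Cover $\R^N$ by finitely
many full-dimensional closed polyhedral cones $\Sigma$, such that $R$ is linear on
$\Sigma$ and maps it into some $\mathcal N_c$. The maps
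\[ R_\hbar(y)=-\hbar\log\bigl(g_\ii^{-1}\circ g_\jj\bigr)(e^{-y/\hbar}) \]
converge uniformly to $R$ as $\hbar\to0^+$. By Lemma 4.2,
$\partial R_\hbar/\partial y_1$ is the average of the vectors $\Theta'\ell'(c')$,
$c'\in T_a'$, with weights proportional to $n'_{c'}e^{-c'\cdot R_\hbar(y)/\hbar}$.

If $y$ is interior to $\Sigma$, then $R(y)$ is interior to $\mathcal N_c$, and the
weight of $c$ dominates the others. So $\partial R_\hbar/\partial y_1$ converges to
$\Theta'\ell'(c)$, locally uniformly on the interior of $\Sigma$. The linear map
$R|_\Sigma$ therefore sends $(1,0,\dots,0)$ to $\Theta'\ell'(c)$. A line meets each
$\Sigma$ in an interval, and i) follows.

For ii), take an integer point $t$ far enough inside $\mathcal N_{\kappa(v)}$.
Velocities being bounded, the trajectory stays in the interior of this cone for
$0\le s\le2$. Its velocity is then $v$. Finally translate $t$ into $\N^N$ by
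(\ref{flow}).

We now know that $\Ver(P^*)\subseteq L_a$. Proposition 3.3 then gives
$\Theta'P'_a\subseteq P_a$. Exchanging $\g$ and $\g^\vee$ gives
$\Theta P_a\subseteq P'_a$. Since $\Theta'=\Theta^{-1}$, we conclude that
$P^*=P_a$. $\Box$

\section*{5. Words adapted to quivers}

In this section $\g$ is simply laced and $\ii$ is adapted to $Q$. Let $M(\beta)$ be
the indecomposable representation of $Q$ of dimension vector $\beta$, and
$M(t)=\bigoplus_kM(\beta_k)^{t_k}$. The module $M(\beta_k)$ is projective exactly
when $k$ is the first occurrence of its letter. The inverse Auslander-Reiten
translation $\tau^{-1}$ sends $M(\beta_k)$ to $M(\beta_{k^+})$, or to $0$ if $k^+$
does not exist.

A module over the preprojective algebra of $Q$ is a pair $(X,\xi)$, where $X$ is a
representation of $Q$ and $\xi\in\Hom_Q(\tau^{-1}X,X)$ \cite{Ri}. The pairs with
$X\cong M(t)$ are dense in an irreducible component $Z_t$ of the variety of such
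modules. The map $t\mapsto Z_t$ identifies Lusztig's parametrization with the
realization of $B(\infty)$ by Kashiwara and Saito (\cite{KS}, \cite{BaK}; see also
\cite{S}).

Let $A\subseteq I$ be a set of pairwise non-adjacent vertices. Put
$S=\bigoplus_{a\in A}M(\alpha_a)$, $\ft_A=\prod_{a\in A}\ft_a$ and
$\et_A=\prod_{a\in A}\et_a$. In this realization the operators act as follows.
\begin{itemize}
\item[(KS)] One has $\et_A^nt'\ne0$ if and only if a general $(X',\xi)\in Z_{t'}$ has
a surjection $X'\to S^n$ vanishing on the image of $\xi$. The kernel of a general
such surjection is then a general point of $Z_{\et_A^nt'}$. In particular it is
isomorphic to $M(\et_A^nt')$ as a representation of $Q$.
\end{itemize}

\head{Proposition 5.1}
\emph{Let $\ell$ be an integer point in the convex hull of the vectors $\ft_Au-u$,
$u\in\N^N$. If $t\in\N^N$ satisfies $t_{k^+}=t_k+\ell_k$ whenever $k^+$ exists, then
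$\ft_At=t+\ell$.}

\head{Proof :}
For some $n\geq 1$, the vector $n\ell$ is a sum of $n$ vectors of the form
$\ft_Au-u$. By (KS) each of them comes with an exact sequence
$0\to M(u)\to M(\ft_Au)\to S\to0$. Adding these sequences gives an injection
$M(y)\to M(y+n\ell)$ with cokernel $S^n$, for some $y\in\N^N$. By (\ref{flow}) we
may add a multiple of $\mathbf 1$ to $t$, and assume $nt\ge y$. Adding the summand
$M(nt-y)$, we get an injection of $X=M(nt)$ into $X'=M(nt+n\ell)$ with cokernel
$S^n$.

The hypothesis on $t$ says that $X\cong\tau^{-1}X'\oplus U$ with $U$ projective.
Injectivity is an open condition. So for a general $\xi:\tau^{-1}X'\to X'$ there is
$\eta:U\to X'$ such that $(\xi,\eta):X\to X'$ is injective. Its cokernel has the
dimension vector of $S^n$. No arrow joins two vertices of $A$, so this cokernel is
$S^n$. Writing $Y$ for the cokernel of $\xi$, we obtain an exact sequence
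\[ 0\to U\to Y\to S^n\to0 . \]

Since $U$ has no self-extensions, its isomorphism class is open. Hence a general
morphism $Y\to S^n$ is surjective with kernel isomorphic to $U$. The kernel of the
composite $X'\to S^n$ is then an extension of $U$ by $\tau^{-1}X'$. It splits
because $U$ is projective, so this kernel is isomorphic to $X$. By (KS),
$\et_A^n(nt+n\ell)=nt$. Finally $\ft_A^n(nt)=n\ft_At$ by (\ref{flow}), whence
$\ft_At=t+\ell$. $\Box$

\section*{6. Moves and string cone inequalities}

\head{Proof of the Main Theorem 2.2, parts a) to d)}

\medskip
a) The inclusions are Propositions 4.3 ii) and 3.3. They show that $L_a$ and $K_a$
have the same convex hull, so Theorem 2.1 gives the description of the cone.

\medskip
b) The dual of $\mathcal C_\ii(\g^\vee)$ is the cone generated by all the $P_a$. By
(\ref{wt}) it is pointed, and each $P_a$ is a cross-section of one of its faces.
Its extreme rays therefore correspond bijectively to the vertices of the $P_a$.
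This is the first equivalence. A vertex can be applied twice in succession by
Proposition 4.3 ii).

Conversely, suppose $\ft_at=t+\ell$ and $\ft_a^2t=t+2\ell$. Fix $n\ge1$ and put
$t^j=\ft_a^j(nt)$ for $0\le j\le2n$. By (\ref{flow}), $t^j=nt+j\ell$ for
$j=0,n,2n$. For $\lambda$ large, write $t^j=b_j^\dagger$ with $b_j\in B(\lambda)$.
Then $b_j=\et_a^jb_0$, so the $\jj$-Lusztig parameter of $b_j$ is an affine function
of $j$.

By \cite{BZ}, Theorem 3.7, the string $x$ of an element of $B(\infty)$ is given by
\[ x_k=m(w_{<k}\omega_{i_k})-m(w_{\le k}\omega_{i_k}), \]
where each $m(\gamma)$ is a minimum of linear forms in its $\jj$-Lusztig parameter,
and $m(w_0\omega_i)=0$. The sums $x_k+x_{k^+}+x_{k^{++}}+\cdots$ telescope to
$m(w_{<k}\omega_{i_k})$. Evaluated on $b_j$, they are thus concave functions of $j$.
By Theorem 3.1 their values at $j=0,n,2n$ are in arithmetic progression, so they
are affine in $j$. These sums determine $x$, and Theorem 3.1 now gives
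$t^j=nt+j\ell$ for all $j$. As $n$ is arbitrary, $\phi_s(t)=t+s\ell$ for
$0\le s\le2$. By Proposition 4.3 i), $\ell$ is a vertex.

\medskip
c) The vector $(\ft_a^nt-t)/n$ is an average of $n$ moves, so it lies in $P_a$.
Conversely, let $p$ be a rational point of $P_a$, and put
$F(t)=\kappa(\phi_1(t)-t)-\kappa(p)$. This map is continuous, bounded and piecewise
affine, with finitely many rational pieces. If $v(s)$ is the velocity at time $s$,
then $F(t)$ is the integral of $\kappa(v(s))-\kappa(p)$ over $[0,1]$. By
Proposition 4.3 i),
\[ \bigl(\kappa(v(s))-\kappa(p)\bigr)\cdot\phi_s(t)\le0 . \]
As $\phi_s(t)-t$ is bounded, there is a constant $C$ with $F(t)\cdot t\le C$ for
all $t$.

For $\epsilon>0$, Brouwer's theorem gives a fixed point $t_\epsilon$ of the bounded
map $F/\epsilon$. Then
$|F(t_\epsilon)|^2=\epsilon\,F(t_\epsilon)\cdot t_\epsilon\le C\epsilon$. The image
of $F$ is a finite union of polyhedra, hence closed. So $F$ has a zero $t$, which
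may be taken rational. If $nt$ is integral, then $\phi_n(nt)-nt=np$, and we may
translate $nt$ into $\N^N$.

\medskip
d) If $\omega_a$ is minuscule, then $T_a\subseteq\{0,1\}^N$. Every point of $K_a$ is
then a vertex, and a) applies.

Suppose $\ii$ is adapted, and let $\ell\in P_a\cap\Z^N$. There are $t\in\N^N$ with
$t_{k^+}=t_k+\ell_k$ for all $k$ such that $k^+$ exists: choose large values at the
first occurrence of each letter. By a), it is enough to show that $\ft_at=t+\ell$
for any such $t$. As $P_a$ is the convex hull of $L_a$, in the simply laced case
this is Proposition 5.1 with $A=\{a\}$.

Otherwise $\g^\vee$ is the fixed subalgebra of a simply laced algebra under a
diagram automorphism whose orbits consist of pairwise non-adjacent vertices. Each
$e_i$ of $\g^\vee$ is the sum of the generators in an orbit. Replace each letter of
a word by its orbit, and repeat the coordinates accordingly. This does not change
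the products $g_\ii(u)$. By Theorem 4.1 i), it therefore commutes with changes of
Lusztig parameters, and it turns $\ft_a$ into $\ft_A$, where $A$ is the orbit
attached to $a$. The new word is adapted to the lifted orientation, and the
relations $t_{k^+}=t_k+\ell_k$ persist. Proposition 5.1 applies again. $\Box$

\section*{7. An $E_6$ example}

It remains to prove part e). Number the diagram of $E_6$ so that $1,2,3,4,5$ is a
chain and $6$ is joined to $3$. Weights are written in the basis of fundamental
weights. Take $a=3$, and let $\ii$ start with the $21$ letters of the following
table.
{\small
\[
\setlength{\arraycolsep}{3.2pt}
\begin{array}{c|ccccccccc|cc|cccccc|cccc}
k&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21\\ \hline
i_k&4&5&6&2&3&4&5&6&3&2&1&2&3&2&4&3&2&5&6&3&2\\
\mathrm{ht}\,\beta_k&1&2&1&1&4&5&3&3&4&7&9&2&5&3&7&5&2&4&11&8&6\\
c_k&1&1&1&1&2&2&1&1&1&1&2&*&*&*&0&*&*&0&2&1&0
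\end{array}
\]}%
The heights are positive, so these letters form a reduced word. We complete it in
any way to a reduced word for $w_0$, of length $36$.

\head{A face of $P_3$.}
We select a face of the convex hull of $T_3$ by maximizing or minimizing one
coordinate after another. In the first three steps, each coordinate is set equal
to an a priori bound: either $0$, or the length of a root string ending at an
extremal weight. The computation which follows shows that these bounds are
attained simultaneously.
\begin{itemize}
\item[-] Maximize $c_1,\dots,c_9$ in turn. Starting from
$\gamma_0=[0,1,-1,1,0,1]$, this gives the values in the table, and
$\gamma_9=[1,2,-1,0,-1,0]$.
\item[-] Maximize $c_{36},\dots,c_{22}$ in turn. This gives
$\gamma_{21}=w_{\le21}^{-1}\omega_3=[1,-1,-1,3,-1,-1]$.
\item[-] Put $c_{21}=0$, maximize $c_{20}$ and then $c_{19}$, and put
$c_{18}=c_{15}=0$. This gives $c_{20}=1$, $c_{19}=2$ and
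$\gamma_{17}=[1,-2,-1,2,-1,2]$.
\end{itemize}

The weights $\gamma_9$ and $\gamma_{17}$ are extremal, and differ by
$2\alpha_1+4\alpha_2+2\alpha_3$. For the subgroup $SL_4$ on the vertices $1,2,3$
they are the weights $(3,2,0,1)$ and $(1,0,2,3)$. The remaining trails are thus the
exponents of the corresponding extremal matrix coefficient of $SL_4$. This is the
product of minors $\Delta_{1,4}\,\Delta_{12,34}\,\Delta_{124,134}$, evaluated on the
product of the factors $\exp(u_ke_{i_k})$ for $10\le k\le17$, $k\ne15$. One finds
\[ \Delta_{124,134}=u_{10}+F_1,\qquad\Delta_{1,4}=u_{11}F_2,\qquad
\Delta_{12,34}=u_{10}u_{11}F_3, \]
where
\begin{align*}
F_1&=u_{12}+u_{14}+u_{17},\\
F_2&=u_{12}u_{13}+u_{12}u_{16}+u_{14}u_{16},\\
F_3&=u_{13}u_{14}+u_{13}u_{17}+u_{16}u_{17}.
\end{align*}

Finally we minimize $c_{10}$. The resulting face $\mathcal F$ is a translate of the
Newton polytope of $F_1F_2F_3$. We parametrize it by
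\[ (c_{12},c_{13},c_{14},c_{16},c_{17})=(1+x,\ 1+y,\ 1+z-x,\ 1-y,\ 1-z). \]
Let $\mathbf e_x,\mathbf e_y,\mathbf e_z$ be the unit vectors for these coordinates.
Then $\mathcal F$ is the Minkowski sum of the three triangles with vertex sets
\[ \Gamma_1=\{\mathbf e_x,0,-\mathbf e_z\},\qquad
\Gamma_2=\{\mathbf e_y,0,-\mathbf e_x\},\qquad
\Gamma_3=\{\mathbf e_z,0,-\mathbf e_y\}. \]
The monomial $u_{12}u_{13}u_{14}u_{16}u_{17}$ occurs in $F_1F_2F_3$, so the point
$x=y=z=0$ is a trail $c^*$.

\head{Proposition 7.1} \emph{The vector $\ell(c^*)\in K_3$ is not a move.}

\head{Proof :}
On $\mathcal F$ one has $\gamma_{11}=[-2,2,0,0,-1,0]$, and (\ref{ell}) gives
\[ (\ell_{12},\ell_{13},\ell_{14},\ell_{16},\ell_{17})
=(x-1,\ y-x,\ x+z-y,\ 1+y-z,\ 1+z). \]
For $t\in\R^{36}$ put $p=t_{12}-t_{14}$, $q=t_{13}-t_{16}$ and $r=t_{14}-t_{17}$.
Then $(c-c^*)\cdot t=xp+yq+zr$ for $c\in\mathcal F$.

Suppose $\ft_3t=t+\ell(c^*)$ for some $t\in\N^{36}$, and follow the trajectory of
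$t$ for $0\le s\le1$. Its average velocity lies in the face $\ell(\mathcal F)$ of
$P_3$, so all its velocities do. By Proposition 4.3 i), on each piece the velocity
comes from a vertex $w=(x,y,z)$ of $\mathcal F$ which minimizes $xp+yq+zr$, and
\begin{equation}\label{ode}
\dot p=y-z-1,\qquad\dot q=z-x-1,\qquad\dot r=x-y-1 .
\end{equation}
The averages of $x,y,z$ over $[0,1]$ vanish. So each of $p,q,r$ decreases by $1$.

Let $H=\min(p,0,-r)$. We claim that $\dot H=y-x-z$ on each piece. Write
$w=w_1+w_2+w_3$ with $w_j\in\Gamma_j$. Then $H=w_1\cdot(p,q,r)$ along the piece.
Since $w$ is a vertex, there is a linear form $\theta$ whose unique minimum on each
$\Gamma_j$ is at $w_j$. There are three cases.
\begin{itemize}
\item[-] If $w_1=\mathbf e_x$, then $\theta(\mathbf e_x)<0$, so
$w_2\ne-\mathbf e_x$. Hence $x=1$ and $\dot H=\dot p=y-x-z$.
\item[-] If $w_1=-\mathbf e_z$, then $\theta(\mathbf e_z)>0$, so
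$w_3\ne\mathbf e_z$. Hence $z=-1$ and $\dot H=-\dot r=y-x-z$.
\item[-] If $w_1=0$, then $\theta(\mathbf e_x)>0>\theta(\mathbf e_z)$, so $w_2$ and
$w_3$ are nonzero. They contribute $1$ and $-1$ to $y-x-z$, which is therefore
$0=\dot H$.
\end{itemize}

It follows that $H$ takes the same value at $s=0$ and at $s=1$. The initial values
$p,q,r$ are thus integers with
\[ \min(p-1,\,0,\,1-r)=\min(p,\,0,\,-r). \]
If $p,r\ge1$, the two sides are $1-r$ and $-r$. If $p,r\le0$, they are $p-1$ and
$p$. So exactly one of $p$ and $r$ is positive. The triangles $\Gamma_j$ and the
system (\ref{ode}) are invariant under simultaneous cyclic permutation of $(x,y,z)$
and $(p,q,r)$. Hence exactly one of $q,p$ is positive, and exactly one of $r,q$.
These three conditions are incompatible. $\Box$

\medskip
This completes the proof of the Main Theorem.

\head{Remark :}
We have not determined whether $L_a=K_a$ holds for all words in types $B_n$, $C_n$,
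$D_n$ and $F_4$. Parts a), b) and c) of the Main Theorem do not depend on this
question.

\end{document}
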